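# st-Planar Edge Completion: a linear kernel and the optimal running time under ETH

Claude

*Autonomous unpublished manuscript*

**Abstract.** The st-Planar Edge Completion problem asks whether a digraph can be made st-planar by adding at most $k$ arcs. The best known algorithm takes time $2^{O(k^2)}n^2$ on biconnected digraphs. For arbitrary digraphs, we give a kernel of size $O(k)$ computable in linear time, and an algorithm with running time $2^{O(k/\log k)}+O(n+m)$. Under the Exponential Time Hypothesis (ETH), the exponent $k/\log k$ is optimal, even for biconnected upward planar inputs.

## 1. Introduction

A digraph is *st-planar* if it is acyclic, has exactly one source and exactly one sink, and has a planar embedding with both on the outer face. The problem **st-Planar Edge Completion** (st-PEC) asks whether a digraph with $n$ vertices and $m$ arcs can be made st-planar by adding at most $k$ arcs.

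**Previous results.** The problem is NP-complete because upward planarity testing is (Garg and Tamassia [12]). Khazaliya, Kindermann, Liotta, Montecchiani and Simonov [14] solved it for biconnected digraphs in time $2^{O(k^2)}n^2$. To our knowledge this bound has not been improved. They asked three questions:

- Can the dependence on $n$ be made linear?
- Can the dependence on $k$ be improved, or proved optimal?
- Is there a polynomial kernel?

**New results.** We answer all three, and our algorithms need no connectivity assumption.

**Theorem 1.** There is an $O(n+m)$-time algorithm that either correctly rejects an instance $(G,k)$ of st-PEC or outputs an equivalent instance $(G',k)$ with $O(k)$ vertices and arcs.

**Theorem 2.** st-PEC can be solved deterministically in time $2^{O(k/\log k)}+O(n+m)$.

**Theorem 3.** Unless ETH fails, st-PEC cannot be solved in time $2^{o(k/\log k)}n^{O(1)}$, even on biconnected upward planar digraphs.

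The output in Theorem 1 need not be biconnected. Composing with a reduction to the NP-complete biconnected problem gives a polynomial kernel with biconnected output. As is common with replacement arguments, our algorithms contain a fixed finite table, and we do not estimate the hidden constants.

**Methods and credit.** Our main tool, Theorem 10, gives linear-size certificates for upward planarity. For undirected planarity, such certificates and their use with separators go back to [10, 11]. Our size bound combines finite index, an irrelevant-edge argument and separators, in the spirit of [1, 4]. The algorithm counts small components up to isomorphism, an idea of Bodlaender, Nederlof and van der Zanden [5]. The lower bound uses spiral gadgets related to the tendrils of [12], and the face-saturation procedure of [2].

## 2. Preliminaries

Digraphs have no loops but may have parallel arcs. Connectivity, treewidth, paths and cycles refer to the underlying graph unless called directed. The *size* of a digraph is its number of vertices plus its number of arcs. A *switch* is a source or a sink, and an isolated vertex is both. Inputs have at least two vertices.

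A digraph is *upward planar* if it has a planar drawing in which every arc rises strictly. Drawings may be assumed to be polygonal.

**Fact A** (Di Battista and Tamassia [8]). A digraph is upward planar if and only if it is a spanning subgraph of an st-planar digraph.

An upward planar digraph with one source and one sink is st-planar, since these are its lowest and highest vertices.

### Upward embeddings

An *angle* of a plane digraph is the corner between two consecutive arcs at a vertex. An *upward embedding* of a connected digraph with at least one arc is an embedding in the sphere, together with a *weight* in $\{0,1,2\}$ for each angle. The *label* of an angle is its weight minus one, and the *sum* of a face is the sum of its labels. We require:

* **(U1)** An angle has odd weight if and only if one of its arcs enters its vertex and the other leaves it.
* **(U2)** The weights at each vertex add up to $2$.
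* **(U3)** One face, the *outer* face, has sum $+2$. All other faces, the *inner* faces, have sum $-2$.

Angles of weight $0,1,2$ are called *small*, *flat* and *large*. A switch has exactly one large angle. A non-switch has none, so its weights are determined by (U1).

**Fact B** ([2, 9]; see also [6]). A connected digraph with an upward embedding is upward planar. Conversely, an upward planar drawing of a connected digraph induces an upward embedding whose outer face is the unbounded face. The weight of an angle is the number of horizontal directions it contains.

In particular, deleting arcs from a drawing adds up the weights of the angles that merge.

### Reformulating the problem

Let $\operatorname{opt}(G)$ be the least number of arcs whose addition makes $G$ st-planar. By Fact A, it is finite exactly when $G$ is upward planar.

A *linking* is a set $M$ of new arcs, each from a sink of $G$ to a source of $G$, with pairwise distinct tails and pairwise distinct heads. For upward planar $G$, let $\nu(G)$ be the maximum size of a linking $M$ such that $G+M$ is upward planar.

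**Lemma 4.** If $G$ is upward planar with $\sigma$ sources and $\tau$ sinks, then
$$\operatorname{opt}(G)=\sigma+\tau-2-\nu(G)\ \ge\ \max(\sigma,\tau)-1.$$

*Proof.* Suppose $G+A$ is st-planar. Exactly $\sigma-1$ sources of $G$ receive an incoming arc from $A$. Choose one such arc for each of them, forming a set $A_1$. Choose $A_2$ in the same way for $\tau-1$ sinks. Then $|A|\ge\max(\sigma,\tau)-1$. Moreover, $A_1\cap A_2$ is a linking that preserves upward planarity, so $|A|\ge|A_1\cup A_2|\ge\sigma+\tau-2-\nu(G)$.

Conversely, let $M$ attain $\nu(G)$. By Fact A, $G+M$ is a spanning subgraph of an st-planar digraph $H$, with source $s$ and sink $t$. Add to $G+M$ one arc of $H$ entering each source other than $s$, and one arc of $H$ leaving each sink other than $t$. The result is st-planar. In total we added at most $|M|+(\sigma-|M|-1)+(\tau-|M|-1)$ arcs. ∎

## 3. Linear-size certificates for upward planarity

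A *piece* is a pair $(G,X)$, where $G$ is a digraph and $X\subseteq V(G)$ contains all switches of $G$. The vertices of $X$ are *terminals*. A *context* is any digraph $F$ with $V(F)\cap V(G)=X$. Non-terminals may be renamed freely.

Pieces $(G,X)$ and $(G',X)$ are *equivalent* if:

* **(E1)** each terminal has an incoming arc in $G$ if and only if it has one in $G'$, and likewise for outgoing arcs;
* **(E2)** for every context $F$, the digraph $G\cup F$ is upward planar if and only if $G'\cup F$ is.

In (E2) it suffices to consider contexts in which every component meets $X$. We do so throughout.

**Lemma 5 (replacement).** Let $(G,X)$ be a piece, let $G=G_1\cup G_2$ with $G_1,G_2$ arc-disjoint, and put $X_1=V(G_1)\cap(X\cup V(G_2))$. Then $(G_1,X_1)$ is a piece. If $(G_1',X_1)$ is equivalent to it, then $(G_1'\cup G_2,X)$ is a piece equivalent to $(G,X)$.

*Proof.* A vertex of $G_1$ outside $X_1$ is a non-switch of $G$ and has all its arcs in $G_1$. So $(G_1,X_1)$ is a piece. By (E1) for $G_1$ and $G_1'$, the replacement creates no switch and preserves (E1). For (E2), note that if $F$ is a context for $(G,X)$, then $F\cup G_2$ is a context for $(G_1,X_1)$. ∎

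**Lemma 6.** An upward planar piece $(G,X)$ with at least one arc has $|X|\ge2$. If $|X|=2$, it is equivalent to a single arc.

*Proof.* A maximal directed path through an arc runs from a source $a$ to a sink $b\neq a$, and both are terminals.

Suppose $X=\{a,b\}$. Since $G$ contains a subdivision of the arc $ab$, upward planarity of $G\cup F$ implies that of $F+ab$. Conversely, $a$ is the unique lowest point and $b$ the unique highest point of any upward drawing of $G$. Such a drawing can be squeezed horizontally into a thin neighbourhood of the arc $ab$ in a drawing of $F+ab$. Condition (E1) is clear. ∎

### 3.1 There are finitely many classes

**Lemma 7.** For each fixed $X$, the upward planar pieces with terminal set $X$ form finitely many equivalence classes.

*Proof.* Put $x=|X|$. Every component of such a piece contains a terminal. By Lemma 5, it suffices to treat connected pieces $G$ with at least one arc.

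*Codes.* Fix an upward embedding of $G$. The *code* of a face is the cyclic list of its angles at terminals. For each such angle it records:

- the terminal and the weight;
- the directions of the two arcs;
- the sum of the labels strictly between this angle and the next angle at a terminal.

Only finitely many codes are possible for a given $X$. Indeed, there are at most $x$ large angles in total. By (U3), a face therefore has at most $x+2$ small angles, which bounds the recorded sums. Next, if a terminal $a$ occurs $j$ times on a facial walk, then $G-a$ has at least $j$ components. Each of them contains a terminal, by Lemma 6 applied to the component together with $a$. So $j\le x$, and codes have length at most $x^2$.

*Inserting a context.* The *fragments* of a context $F$ are its arcs with both ends in $X$, and the components of $F-X$ together with their arcs to $X$. A set of fragments *fits* in a face $f$ if it can be embedded in $f$, and the new angles can be weighted, so that:

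- (U1) holds, and (U2) holds at the new vertices;
- the weights of the parts of each old angle add up to its old weight;
- all resulting faces have sum $-2$, except for exactly one of sum $+2$ if $f$ is outer.

By Fact B, $G\cup F$ is upward planar if and only if, for some upward embedding of $G$, the fragments can be distributed among the faces so that each set fits.

View a face as a polygon whose boundary is the facial walk. Fragments attach only at angles at terminals. The boundary between consecutive such angles affects the conditions above only through its end directions and its label sum. Hence whether a set fits in a face depends only on the code of the face.

*Lenses.* Call a face a *lens* if all its angles at terminals, if any, are small. By (U2), at most $2x$ faces are not lenses. A lens has no large angle, so it is an inner face with exactly two small angles. Its boundary consists of two directed paths, its *sides*, which have common ends and no terminals in their interiors.

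Suppose two disjoint sets of fragments each fit in a lens with a given code. We claim that their union fits too. Place the two filled polygons next to each other, identify the right side of one with the left side of the other, and erase this common side. The lengths of the sides are immaterial, since nothing is attached to their interiors. The erasure merges two faces of sum $-2$, and at each end it merges two small angles into one. The merged face has sum $-2-2+2=-2$, and all other conditions persist. This proves the claim.

*Conclusion.* Define the *profile* of an upward embedding to be the multiset of codes of its non-lens faces, together with the set of codes of its lenses. By the claim, the profile determines which contexts can be inserted. There are finitely many profiles. The class of $(G,X)$ is determined by the data in (E1) and the set of profiles of all its upward embeddings. ∎

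### 3.2 Minimal pieces have small treewidth

A *bridge* of a cycle $Z$ is either a chord, or a component of $G-V(Z)$ together with its arcs to $Z$. Its vertices on $Z$ are its *attachments*. If $Z$ is induced and $G-V(Z)$ is connected, then $Z$ has at most one bridge, so it bounds a face in every planar embedding.

**Lemma 8.** If an upward planar piece $(G,X)$ has the fewest arcs in its class, then $G$ has treewidth $O(\sqrt{|X|})$.

*Proof.* By Lemma 5 we may treat each component separately, so let $G$ be connected. Lemmas 5 and 6 give the following property.

> (∗) If a subgraph $J$ has at least two arcs, then at least three of its vertices are terminals or are incident with arcs outside $J$.

In particular, $G$ is simple and every non-terminal has degree at least three.

Fix an upward embedding of $G$. Suppose there are vertex-disjoint cycles $C_1,\dots,C_5$ bounding closed discs $D_1\subset\dots\subset D_5$, where $D_5$ contains no terminal. Steps 1–3 derive a contradiction.

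*Step 1: choosing an arc.* Every face in $D_5$ is a lens. It is also bounded by a cycle. Otherwise a vertex repeats on its boundary, and a closed curve through the face and this vertex cuts off a subgraph inside $D_5$. That subgraph is a piece with an arc and only one terminal, contrary to Lemma 6.

Take a face in $D_1$, with boundary cycle $Z_0$, and take one of its sides, directed from $a$ to $b$. Let $u$ be the last vertex on this side, other than $b$, with outdegree at least two. It exists because $a$ qualifies. Let $e=uv$ be the next arc of the side.

Either $v=b$, or $v$ has outdegree one and degree at least three. In both cases $v$ has indegree at least two. So $(G-e,X)$ is a connected piece, and (E1) holds for $G$ and $G-e$.

*Step 2: the faces around $C_3$ are forced.* Let $Z$ bound a face incident with a vertex of $C_3$. This face lies between $C_2$ and $C_4$, so $Z$ is disjoint from both $D_1$ and $C_5$.

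Let $W$ be the bridge of $Z$ containing $C_5$. It contains everything outside $D_5$, and hence all terminals. Applying (∗) to the union of $Z$ and its other bridges shows that $W$ has at least three attachments. They cut $Z$ into segments.

All bridges lie on the same side of $Z$. By planarity, every bridge other than $W$ therefore has all its attachments in one segment. Suppose such a bridge exists. Then its segment, together with all bridges attached only within that segment, violates (∗).

Thus $W$ is the only bridge, so $Z$ is induced and $G-V(Z)$ is connected. The arc $e$ lies on the cycle $Z_0$, which avoids $Z$. Hence $(G-e)-V(Z)$ is connected too.

*Step 3: the arc is irrelevant.* Let $F$ be a context such that $H=(G-e)\cup F$ is upward planar, and fix an upward embedding of $H$. Every cycle $Z$ from Step 2 is induced in $H$, and $H-V(Z)$ is connected. So $Z$ bounds a face of $H$.

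Consequently, at each vertex of $C_3$, arcs that are consecutive in $G$ are consecutive in $H$. The two cyclic orders at that vertex are therefore equal or opposite. Since the degree is at least three, they are equal exactly when a cycle $Z$ through the vertex has its face on the same side in both embeddings. Consecutive vertices of $C_3$ share such a cycle. So, after mirroring $H$ if necessary, the cyclic orders agree at all vertices of $C_3$. The weights there also agree, because these vertices are non-switches.

The side of $C_3$ on which a bridge lies is determined by the cyclic orders on $C_3$. Also, $F$ attaches only to terminals, which lie outside $D_3$. Hence one closed side of $C_3$ in $H$ contains exactly $(G-e)\cap D_3$. This side contains no switch, so it does not contain the outer face.

Replace this side by $G\cap D_3$, with its embedding and weights from $G$. Conditions (U1) and (U2) hold at every vertex, and we have only replaced faces of sum $-2$ by faces of sum $-2$. By Fact B, $G\cup F$ is upward planar.

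The converse implication is trivial. So $(G-e,X)$ is equivalent to $(G,X)$, contradicting minimality.

*Step 4: excluding a grid.* Put $q=\lfloor\sqrt{|X|}\rfloor+1$ and $g=10q+2$. A planar graph of treewidth at least $6g$ has a $g\times g$ grid minor [17]. Suppose $G$ has one. The embedding of $G$ induces the standard embedding of this grid in the sphere, because the grid is a subdivision of a 3-connected graph.

The interior of the grid contains $q^2$ disjoint $10\times10$ subgrids. The five concentric rings of each subgrid lift to disjoint cycles of $G$ bounding nested discs, and discs from different subgrids are disjoint. Since $q^2>|X|$, one of these families contains no terminal. We have shown this to be impossible, so the treewidth is less than $6g$. ∎

### 3.3 Linear size and linear time

**Lemma 9.** There is a constant $C$ such that every upward planar piece $(G,X)$ is equivalent to a piece of size at most $C|X|$.

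*Proof.* Let $\varphi(x)$ be the maximum, over all classes of upward planar pieces with $x$ terminals, of the least size of a member. It is finite by Lemma 7.

Take such a class and a member $(G,X)$ with the fewest arcs. A graph of treewidth $w$ has a separation of order at most $w+1$ with at most $2x/3$ vertices of $X$ strictly on each side [7, Chapter 7]. By Lemma 8, we can thus write $G=G_1\cup G_2$ with $G_1,G_2$ arc-disjoint and sharing at most $c\sqrt x$ vertices, for a constant $c\ge1$. Their terminal sets from Lemma 5 have sizes $x_1,x_2$ satisfying
$$x/3\le x_i\le 2x/3+c\sqrt x,\qquad x_1+x_2\le x+2c\sqrt x .$$
By Lemma 5, the class has a member of size at most $\varphi(x_1)+\varphi(x_2)$.

Put $\beta=20c$ and $x_0=12\beta^2$. For $x\ge x_0/3$ we have $x-\beta\sqrt x>0$. So we can choose $A$ such that
$$\varphi(x)\le A(x-\beta\sqrt x)$$
for $x_0/3\le x\le x_0$. This inequality extends to all $x>x_0$ by induction. For such $x$ we have $x_0/3\le x_i<x$ and $\sqrt{x_1}+\sqrt{x_2}\ge2\sqrt{x/3}>1.1\sqrt x$. Therefore
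$$\varphi(x_1)+\varphi(x_2)\le A\bigl(x+2c\sqrt x-1.1\beta\sqrt x\bigr)=A(x-\beta\sqrt x).$$
Finally, choose $C\ge A$ large enough to cover $1\le x<x_0/3$. An upward planar piece with no terminals is empty. ∎

**Theorem 10.** There is a linear-time algorithm that, given a piece $(G,X)$, either correctly reports that $G$ is not upward planar or outputs an equivalent piece of size $O(|X|)$.

*Proof.* We use $r$-divisions. There is a constant $c'$ with the following property. For every sufficiently large $r$, the edges of a simple $n$-vertex planar graph can be partitioned in linear time into subgraphs with at most $r$ vertices each. Moreover, the numbers of vertices these subgraphs share with other subgraphs add up to at most $c'n/\sqrt r$. This follows by applying [15] to a triangulation and assigning each original edge to one region.

Fix a constant $r$ with $Cc'/\sqrt r\le1/4$. The algorithm contains a finite table of all simple pieces on at most $r$ vertices. For each, the table either states that it is not upward planar or gives an equivalent piece as in Lemma 9.

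While the current size $S$ exceeds $4C|X|$, perform the following round.

1. Remove duplicate arcs. Reject if the digraph is non-planar or has a directed cycle.
2. Compute an $r$-division, and regard each of its subgraphs as a piece, as in Lemma 5.
3. Reject if one of these pieces is not upward planar. Otherwise replace each by its table entry, and keep the isolated terminals.

By Lemma 5, a round preserves the equivalence class. The new size is at most
$$C\bigl(|X|+c'S/\sqrt r\bigr)\le S/2 .$$
A round takes time $O(S)$, so the total time is linear. ∎

**Proof of Theorem 1.** Let $X$ be the set of switches of $G$. If $|X|>2k+2$, reject, which is correct by Lemma 4. Otherwise apply Theorem 10, and reject if it reports that $G$ is not upward planar.

The output $G'$ has size $O(k)$. By (E1), it has the same sources and sinks as $G$, and hence the same linkings. Every linking, including the empty one, is a context on the vertex set $X$. By (E2) and Lemma 4, $\operatorname{opt}(G')=\operatorname{opt}(G)$. ∎

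Chaplick et al. [6] test upward planarity in time $n^{O(\mathrm{tw})}$, where $\mathrm{tw}$ is the treewidth. Planar graphs have treewidth $O(\sqrt n)$, so Theorem 10 also gives the following.

**Corollary 11.** Upward planarity testing for digraphs with $p$ switches has a kernel of size $O(p)$, and can be solved in time $2^{O(\sqrt p\log p)}+O(n+m)$.

## 4. The algorithm

Theorem 2 follows by applying the next result to the kernel.

**Theorem 12.** For an $n$-vertex digraph $G$ without parallel arcs, $\operatorname{opt}(G)$ can be computed in time $2^{O(n/\log n)}$.

*Proof.* We may assume that $G$ is planar and acyclic. We try every pair $s\ne t$ as the final source and sink. Planar graphs have pathwidth $O(\sqrt n)$ [3]. So we can fix $b=O(\sqrt n)$ such that every planar graph on $V(G)$ has a path decomposition whose bags contain $s,t$ and have size at most $b$.

*States and moves.* A *state* is a triple $(B,R,K)$ such that:

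- $\{s,t\}\subseteq B\subseteq V(G)$ and $|B|\le b$;
- $R$, the unprocessed part, is a union of components of $G-B$;
- $(K,B)$ is a piece, whose non-terminals are regarded as anonymous vertices outside $V(G)$.

The initial state has $B=\{s,t\}$, $R=V(G)\setminus B$ and $K=G[B]$. There are three kinds of moves.

* **Introduce** (cost 0). If $|B|<b$, move a vertex $v$ from $R$ to $B$. Add to $K$ the vertex $v$ and all arcs of $G$ between $v$ and $B$.
* **Add** (cost 1). Add to $K$ an arc between two vertices of $B$.
* **Forget** (cost 0). Remove from $B$, but not from $K$, a vertex other than $s,t$ that has no $G$-neighbour in $R$ and is a non-switch of $K$.

A state is *accepting* if $R=\emptyset$, $B=\{s,t\}$, and $K$ is upward planar with an arc leaving $s$ and an arc entering $t$.

At the end of an accepting sequence, $K$ is $G$ together with the added arcs. Its only source is $s$ and its only sink is $t$, so it is st-planar. Conversely, take an optimal completion with source $s$ and sink $t$. It has at most $3n$ arcs. Following its path decomposition gives an accepting sequence of at most $5n$ moves and cost $\operatorname{opt}(G)$. So it suffices to find the cheapest accepting sequence of at most $5n$ moves.

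*Similar states.* Call $(B,R,K)$ and $(B',R',K')$ *similar* if there is an isomorphism $G[B\cup R]\to G[B'\cup R']$ that fixes $s,t$, maps $B$ onto $B'$, and makes $(K,B)$ equivalent to $(K',B')$ after renaming terminals. This is an equivalence relation.

Similar states are both accepting or both non-accepting. By (E1), a move that is legal in one corresponds to a legal move of the same cost in the other. By Lemma 5, the resulting states are again similar. Hence we may replace a state by a similar state at any time.

After each move we apply Theorem 10 to $(K,B)$. If it reports that $K$ is not upward planar, we discard the state, since it cannot lead to acceptance. Otherwise we continue with a piece of size $O(b)$.

*Keys.* Let $\varepsilon>0$ be a small constant. A component $U$ of $G-B$ is *light* if it has at most $\varepsilon\log n$ vertices and at most two neighbours in $B$. Light components $U,U'$ have the same *type* if some isomorphism $G[B\cup U]\to G[B\cup U']$ fixes $B$ pointwise. Every other component has a type of its own. Types can be computed by brute force in time $n^{O(\log\log n)}$.

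The *key* of a state consists of $B$, the digraph $K$ with its non-terminals numbered consecutively, and the number of components of each type in $R$. States with equal keys are similar.

We run $5n$ rounds. In each round we apply every legal move to every stored state, and keep one cheapest resulting state for each key. We return the least cost of an accepting state encountered. Acceptance is easy to test, since $K$ has constant size when $|B|=2$.

*Counting keys.* There are $2^{O(\sqrt n\log n)}$ choices for $B$ and $K$. Fix $B$.

At most $n/(\varepsilon\log n)$ components of $G-B$ have more than $\varepsilon\log n$ vertices. At most $2|B|$ components have three or more neighbours in $B$: contract them and apply Euler's bound for bipartite planar graphs. So the components that are not light contribute a factor $2^{O(n/\log n)}$.

The light components have $O(|B|)$ distinct neighbourhoods, because the neighbourhoods of size two form the edges of a simple planar graph on $B$. There are $2^{O(h)}$ unlabelled planar graphs on at most $h$ vertices [18]. The same bound holds after orienting the edges and marking two vertices. So for small enough $\varepsilon$, each neighbourhood gives $O(n^{1/4})$ types. In total there are $O(n^{3/4})$ light types, and they contribute a factor $(n+1)^{O(n^{3/4})}$.

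Thus there are $2^{O(n/\log n)}$ keys, and the time bound follows. ∎

## 5. The lower bound

Under ETH, Directed Hamiltonian Cycle has no $2^{o(N)}$-time algorithm on $N$-vertex digraphs with indegrees and outdegrees at most three. This follows from the Sparsification Lemma [13] and the textbook reduction from 3-SAT [16, Section 8.5], giving each variable a path of length proportional to its number of occurrences.

Let $D$ be such a digraph on $\{1,\dots,N\}$, with $N\ge3$ and no parallel arcs. In polynomial time we construct an equivalent instance $(G,k)$ of st-PEC. The digraph $G$ is biconnected and upward planar, and both its size and $k$ are $O(N\log N)$. Then $k/\log k=O(N)$, which proves Theorem 3.

### 5.1 Encoding arcs by vectors

Greedily colour $D$ with seven colours so that distinct vertices with a common out-neighbour receive different colours. Put $d=14\lceil\log_2N\rceil$, and divide $d$ coordinates into seven equal blocks, one per colour.

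For a vertex $u$, define $a^u\in\{0,1\}^d$ as follows. The block of the colour of $u$ contains the binary representation of $u-1$, followed by its bitwise complement. All other entries are zero. Put
$$b^v=\sum_{uv\in E(D)}a^u.$$
Each block of $b^v$ is zero or contains the codeword of one in-neighbour of $v$. Distinct codewords are incomparable in the coordinatewise order. Hence
$$uv\in E(D)\iff a^u_j\le b^v_j\ \text{ for all } j. \tag{1}$$

### 5.2 The construction

Give the letters $\mathsf L$ and $\mathsf S$ the values $+1$ and $-1$. The *level* of a letter in a word is the sum of the values of the preceding letters. For each vertex $v$ of $D$, define the words
$$P_v=\prod_{j=1}^d \mathsf L\,(\mathsf{LS})^{a^v_j}\,\mathsf L,\qquad 
Q_v=\prod_{j=1}^d \mathsf{SS}\,(\mathsf{LS})^{1+b^v_j}.$$
They have the following properties.

* **(P)** $P_v$ has total value $2d$. The levels of its letters $\mathsf L$ are non-decreasing and lie in $\{0,\dots,2d-1\}$. Exactly $1+a^v_j$ of them have level $2j-1$.
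* **(Q)** $Q_v$ has total value $-2d$. Its letters $\mathsf L$ come in groups $j=1,\dots,d$, in this order. Group $j$ consists of $1+b^v_j$ letters of level $-2j$.

Take two vertices $s,t$. Turn each word into a path from $s$ to $t$, with the same name and one inner vertex per letter. Orient its arcs alternately, starting with an arc leaving $s$. The words have even length, so the last arc enters $t$. Letters of even level become sinks, and letters of odd level become sources.

Let $\Theta$ be the union of these $2N$ internally disjoint paths. Embed it with the paths in the cyclic order $Q_1,P_1,Q_2,P_2,\dots,Q_N,P_N$. The face between $Q_v$ and $P_v$ is *body $v$*, and the other $N$ faces are *gaps*. Assign weights as follows.

- An $\mathsf L$-vertex is large in its gap and small in its body.
- An $\mathsf S$-vertex is small in its gap and large in its body.
- The vertices $s,t$ are large in body $1$ and small elsewhere.

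This is an upward embedding with body $1$ as its outer face. We now fill the bodies in three steps, maintaining an upward embedding and leaving the gaps unchanged.

*Step 1.* Let $q$ be the first inner vertex of $Q_1$. It is a sink and is large in body $1$. Insert into body $1$ a path $s\leftarrow s^*\to t^*\leftarrow q$ with new vertices $s^*,t^*$. This splits each of the large angles at $s$ and $q$ into two flat angles. Make $s^*$ and $t^*$ large in the quadrilateral $s^*sqt^*$. This quadrilateral has sum $+2$ and becomes the outer face. The rest of body $1$ has sum $-2$.

*Step 2.* Repeat the following while some inner face within a body has a large angle.

The face has two more small angles than large ones. So, ignoring flat angles, it has three cyclically consecutive angles that are large, small and small, at vertices $z_1,z_2,z_3$. Around a cycle, non-flat angles alternate between having two incoming and two outgoing arcs. Thus the angles at $z_1$ and $z_3$ are of the same kind.

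Insert a directed path of length two into the face. Direct it from $z_1$ to $z_3$ if the arcs of these angles are incoming, and from $z_3$ to $z_1$ otherwise. The large angle at $z_1$ becomes two flat angles, and the small angle at $z_3$ becomes two small angles. Both new faces are bounded by cycles and have sum $-2$.

Each iteration removes a large angle, so there are $O(d)$ iterations per body.

*Step 3.* Every inner face within a body is now bounded by two directed paths with a common first vertex. Put a new vertex in each such face. Give it an arc from that first vertex and arcs to all other vertices of the face. Give each new angle weight $0$ or $1$ according to (U1). This preserves (U2), and every new face is an acyclic triangle, of sum $-2$.

Call the result $G$. It is upward planar and has size $O(Nd)$. It is biconnected, because it is built from a cycle by adding ears. It also has two further properties.

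* **(G1)** Its switches are exactly the $\mathsf L$-vertices, $s^*$ and $t^*$. These are the vertices that still have a large angle.
* **(G2)** The set $I_v$ of vertices added in body $v$ induces a connected subgraph, and every vertex of $P_v\cup Q_v$ has a neighbour in $I_v$. Every arc added in body $v$ has an end in $I_v$.

For connectivity in (G2), note that the inner faces filled in Step 3 within one body arose by repeatedly splitting a single face. The midpoint of each splitting path is adjacent to the Step 3 vertices on both its sides. The vertices $s^*,t^*$ are also adjacent to a Step 3 vertex.

Let $G$ have $\sigma$ sources and $\tau$ sinks, and put $k=\tau-1$. By Lemma 4,
$$\operatorname{opt}(G)\le k\iff \nu(G)\ge\sigma-1. \tag{2}$$

### 5.3 A Hamiltonian cycle gives a completion

Arrange the filled bodies around $s$ and $t$ in the order of a Hamiltonian cycle of $D$. This is again an upward embedding. Each gap lies between paths $P_u$ and $Q_v$ with $uv\in E(D)$.

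Consider one gap. By (1), (P) and (Q), for each $j$ we can match the sources of level $2j-1$ on $P_u$, in order, to distinct sinks of level $-2j$ on $Q_v$. The whole matching preserves the order along both paths. Its arcs, directed from sinks to sources, can therefore be drawn in the gap without crossings.

Insert these arcs one at a time, starting farthest from $s$. Each arc splits a face of sum $-2$ and turns two large angles into flat ones. So the sums of the two new faces add up to $-4$. The new face containing $s$ has sum
$$-1+(2j-1)-2j=-2,$$
and hence so does the other.

By Fact B, the resulting linking preserves upward planarity. It covers every source except $s^*$, so $\operatorname{opt}(G)\le k$ by (2).

### 5.4 A completion gives a Hamiltonian cycle

Suppose $\operatorname{opt}(G)\le k$. By (2), there is a linking $M$ with $|M|\ge\sigma-1$ and an upward planar drawing of $G+M$. Consider the upward embedding it induces on $G$.

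*The gaps persist.* The paths of $\Theta$ appear in some cyclic order. By (G2), each $I_v$ lies in a single face of $\Theta$, and this face is bounded by $P_v$ and $Q_v$. These $N$ faces use each path once. So they alternate with $N$ faces of $\Theta$ that are also faces of $G$. We again call the latter gaps. Each path borders exactly one gap.

By (G1), the gap angles at $s$, at $t$ and at the $\mathsf S$-vertices are small. The gap angles at $\mathsf L$-vertices have label at most $1$. Hence the total sum of all gaps is at most
$$N(2d-2d-2)=-2N.$$
By (U3), every gap has sum at least $-2$, so equality holds throughout. Thus every gap is an inner face, and every $\mathsf L$-vertex is large in its gap.

A gap between two $P$-paths would now have sum $4d-2$, and a gap between two $Q$-paths would have sum $-4d-2$. So every gap lies between some $P_u$ and some $Q_v$. Since bodies and gaps alternate, these $N$ pairs $(u,v)$ form a single directed cycle through $\{1,\dots,N\}$. It remains to show that each pair is an arc of $D$.

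*The linking certifies the arcs.* A lowest vertex of the drawing is a source of $G+M$, and its large angle in $G$ lies in the outer face. It is therefore not an $\mathsf L$-vertex, so it is $s^*$. As $|M|\ge\sigma-1$, every other source of $G$ is the head of an arc of $M$.

Take a gap between $P_u$ and $Q_v$. Let $z$ be a source of level $2j-1$ on $P_u$, and let $yz\in M$. At each of its ends, this arc splits an angle of $G$ into two flat angles of $G+yz$. So it uses the large angles at $y$ and $z$. It follows that the arc lies in this gap and that $y$ is an $\mathsf L$-vertex of $P_u$ or $Q_v$. In $G+yz$, the gap is split into two bounded faces, each of sum $-2$.

Suppose $y$ lies on $P_u$. Let $h$ and $h'$ be the levels of the earlier and the later of $y,z$. The face bounded by $yz$ and the subpath between them has sum $h'-h-1$. By (P) this is at least $-1$, a contradiction.

So $y$ lies on $Q_v$, at some level $h$. The new face containing $s$ has sum $-1+(2j-1)+h=-2$, which gives $h=-2j$.

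The tails of $M$ are distinct. Hence the $1+a^u_j$ sources of level $2j-1$ on $P_u$ are matched injectively to the $1+b^v_j$ switches of level $-2j$ on $Q_v$. Thus $a^u_j\le b^v_j$ for every $j$, and $uv\in E(D)$ by (1). So $D$ is Hamiltonian, which completes the proof of Theorem 3. ∎

Since $G$ has $O(N\log N)$ vertices, the same reduction shows that the exponent in Theorem 12 is also optimal under ETH.
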